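\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}

\newcommand\Po{\operatorname{Po}}
\newcommand\Tc{\operatorname{Tc}}
\newcommand\cell{\operatorname{cell}}
\newcommand\id{\operatorname{id}}
\newcommand\Bool{\mathbf{Bool}}
\newcommand\Ban{\mathbf{Ban}}
\newcommand\ce{\mathcal{E}}
\newcommand\ck{\mathcal{K}}
\newcommand\cm{\mathcal{M}}
\newcommand\cp{\mathcal{P}}
\newcommand\cs{\mathcal{S}}
\newcommand\cx{\mathcal{X}}
\newcommand\dn{{\downarrow}}
\newcommand\ddn{{\downdownarrows}}


\begin{document}
\title[Uniqueness of cellular injectives]
{A short proof of the uniqueness of cellular injectives}
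\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Rosick\'y proved that certain cellular injective objects of a locally presentable category are determined by their size. His theorem unifies results of A.~Avil\'es and C.~Brech on Boolean algebras and Banach spaces. We give a short self-contained proof, which consists of a single zigzag between subcomplexes. It also covers singular sizes.
\end{abstract}

\maketitle

\section{Introduction}
Under CH, an extension property characterizes $\cp(\omega)/fin$ among Boolean algebras of size continuum (see \cite{P}). Assuming only that the continuum is regular, Avil\'es and Brech \cite{AB} showed that a stronger extension property singles out one Boolean algebra, and one Banach space, among those of size continuum built by iterated pushouts of countable or separable pieces. The common generalization is Theorem 4.3 of \cite{R}: if $(\cm,\cs)$ is a $\lambda$-special pair in a locally $\lambda$-presentable category and $\kappa\geq\lambda$ is regular, then there is, up to isomorphism, at most one $\cs$-cellular $(\cs,\cm,\kappa)$-injective object of size $\kappa$. Our aim is to simplify its proof.

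The argument of \cite{R} is the only one we know for the general statement. It presents both objects by the $\kappa$-good $\kappa$-directed diagrams of \cite{MRV}. It then needs an additional closure property of these diagrams (\cite{R} 3.2), an analysis of minimal indices (\cite{R} 3.3), a result of \cite{MRV} turning a short composite of pushouts into one pushout, and a presentation theorem from \cite{MP}. As in \cite{AB}, the isomorphism comes from a recursion of length $\kappa$ with an infinite back-and-forth inside each step.

We need none of these auxiliary results. Our diagram has one point for each cell, and we do not make it directed. Instead of its points, we work with its initial segments. These are closed under unions, so one never has to look for a minimal index, and one pushout square shows that adding a small segment is a pushout of a morphism from $\cs$. The two nested recursions become one chain which alternates between the two objects. We do not try to make its links invertible, because isomorphisms appear by themselves at limit stages. Nothing is used beyond the elementary properties of colimits and presentable objects.

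Lemmas \ref{complex} and \ref{sub} are not new, although we prove them in full. They are the elementary core of Lurie's good colimits (\cite{L} A.1.5) and of \cite{MRV} 4.5 and 4.11, in the language of well-founded posets and latching morphisms used by Henry (\cite{H}, Section 4). For Boolean algebras, subcomplexes play the role of Geschke's additive skeletons \cite{G}. The idea of following injectivity by a cancellation comes from \cite{AB} and \cite{R}, and alternating chains are familiar from Fra\"{\i}ss\'e theory (see \cite{K}). Our contribution is to show that these ingredients suffice.

Section 2 fixes the terminology, Section 3 deals with complexes, and the theorem is proved in Section 4. Section 5, which the theorem does not depend on, removes the regularity of the continuum from the results of \cite{AB}.

\section{Locally presentable categories}
Throughout, $\lambda$ is a regular cardinal and $\ck$ is a locally $\lambda$-presentable category (see \cite{AR}) with initial object $O$. For a regular cardinal $\mu$, an object $A$ is \textit{$\mu$-presentable} if $\ck(A,-)$ preserves $\mu$-directed colimits. This property persists when $\mu$ increases, and it is preserved by colimits over posets of cardinality $<\mu$ (\cite{AR} 1.16). An object has \textit{size} $\kappa$ if $\kappa^+$ is the least $\mu$ for which it is $\mu$-presentable. We write $\ck_\lambda$ for a small full subcategory representing all $\lambda$-presentable objects, and we do not distinguish between isomorphic arrows.

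\begin{nota}
Let $\cx$ be a class of morphisms. The pushouts of its members form the class $\Po(\cx)$. As in \cite{MRV}, $\Po_\lambda(\cx)$ consists of the morphisms of $\Po(\cx)$ between $\lambda$-presentable objects. A chain $(X_\alpha)_{\alpha\leq\gamma}$ is \textit{smooth} if each term with a limit index is the colimit of the earlier ones. The composites $X_0\to X_\gamma$ of smooth chains with all links $X_\alpha\to X_{\alpha+1}$ in $\cx$ form the class $\Tc(\cx)$, and those with $\gamma<\lambda$ form $\lambda$-$\Tc(\cx)$. We put $\cell(\cx)=\Tc\Po(\cx)$ and call an object $K$ \textit{$\cx$-cellular} if $O\to K$ lies in $\cell(\cx)$.
\end{nota}

\begin{defi}
A class $\cm$ is \textit{special} if it is the right class of a proper factorization system $(\ce,\cm)$ and $\cell(\cm)=\cm$.
\end{defi}

From the factorization system we only need that $\cm$ consists of monomorphisms and has the following standard property (see \cite{FK}):
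\begin{enumerate}
\item[(C)] if $gf\in\cm$, then $f\in\cm$.
\end{enumerate}

\section{Cellular objects}
In this section, $\cs$ is any set of morphisms between $\lambda$-presentable objects.

By a \textit{segment} of a poset $P$ we mean a downward closed subset, for instance $\dn x=\{y\mid y\leq x\}$ or $\ddn x=\{y\mid y<x\}$. A segment is \textit{small} if its cardinality is $<\lambda$. Given a diagram $D\colon P\to\ck$, let $D[I]$ be the colimit of its restriction to a segment $I$. Thus $D[\emptyset]=O$ and $D[\dn x]=Dx$. An inclusion $I\subseteq J$ induces a morphism $D[I]\to D[J]$, which we call \textit{canonical}.

Each relation $x\leq y$ in a union of segments takes place within one of them. Hence a cocone over the union is the same as a family of cocones agreeing on the intersections. This gives two rules.
\begin{enumerate}
\item[(U1)] $D[I\cup J]$ is the pushout of $D[I]\leftarrow D[I\cap J]\to D[J]$.
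\item[(U2)] If $I$ is a directed union of segments $I_t$, then $D[I]$ is the colimit of the $D[I_t]$.
\end{enumerate}

\begin{defi}
An \textit{$\cs$-complex} is a diagram $D\colon P\to\ck$ of $\lambda$-presentable objects over a well-founded poset such that, for each $x\in P$, the segment $\dn x$ is small and $D[\ddn x]\to Dx$ lies in $\Po(\cs)$.
\end{defi}

\begin{rem}\label{factor}
Let $D\colon P\to\ck$ be an $\cs$-complex and $\mu\geq\lambda$ a regular cardinal. The segments $I$ with $|I|<\mu$ form a $\mu$-directed family with union $P$, and their colimits $D[I]$ are $\mu$-presentable. By (U2), any morphism from a $\mu$-presentable object to $D[P]$ factorizes through one of these $D[I]$.
\end{rem}

\begin{lemma}\label{complex}
Every $\cs$-cellular object is the colimit of an $\cs$-complex.
\end{lemma}
\begin{proof}
Let $(X_\alpha)_{\alpha\leq\gamma}$ be a smooth chain with $X_0=O$ and links in $\Po(\cs)$. We build an $\cs$-complex $D$ on an increasing chain of segments $P_\alpha$, so that the chain $(D[P_\alpha])$ is identified with $(X_\alpha)$. We start with $P_0=\emptyset$ and take unions at limit stages, which is correct by (U2).

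Let $X_\alpha\to X_{\alpha+1}$ be the pushout of $s\colon A\to B$ from $\cs$ along $u\colon A\to X_\alpha=D[P_\alpha]$. By \ref{factor}, $u$ factorizes through $D[H]$ for a small segment $H\subseteq P_\alpha$. Form $P_{\alpha+1}$ by adding one new maximal point $x$ with $\ddn x=H$, and define the $\lambda$-presentable object $Dx$ by the left-hand pushout in
$$
\xymatrix@=2.5pc{
B \ar[r] & Dx \ar[r] & D[P_{\alpha+1}]\\
A \ar[u]^{s}\ar[r] & D[H] \ar[u]\ar[r] & D[P_\alpha] \ar[u]
}
$$
The right-hand square is a pushout by (U1), applied to $P_\alpha$ and $\dn x$. So the rectangle is the pushout of $s$ along $u$, and $D[P_{\alpha+1}]=X_{\alpha+1}$.
\end{proof}

\begin{lemma}\label{sub}
Let $D$ be an $\cs$-complex.
\begin{enumerate}
\item All canonical morphisms $D[I]\to D[J]$ lie in $\cell(\cs)$.
\item If $I$ is a segment and $H$ a small segment, then $D[I]\to D[I\cup H]$ is a pushout of a morphism from $\lambda$-$\Tc\Po_\lambda(\cs)$.
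\end{enumerate}
\end{lemma}
\begin{proof}
(1) Pass from $I$ to $J$ by repeatedly adding a minimal point $x$ of $J$ which is still missing, and take unions at limit stages. By (U1), each step induces a pushout of $D[\ddn x]\to Dx$. By (U2), the resulting chain is smooth.

(2) By (U1), the morphism is a pushout of $D[I\cap H]\to D[H]$. For the inclusion $I\cap H\subseteq H$, the chain from (1) has length $<\lambda$ and $\lambda$-presentable terms.
\end{proof}

\section{Special injectives}
The next two definitions are those of \cite{R}, except that we allow $\kappa$ to be singular.

\begin{defi}
A pair $(\cm,\cs)$ is \textit{$\lambda$-special} if $\cm$ is special and
\begin{enumerate}
\item[(S1)] $\cs$ is a set of morphisms of $\ck_\lambda$ belonging to $\cm$,
\item[(S2)] every isomorphism of $\ck_\lambda$ is in $\cs$,
\item[(S3)] $\lambda$-$\Tc\Po_\lambda(\cs)=\cs$,
\item[(S4)] if $g\in\cm$ and both $f$ and $gf$ are in $\Po(\cs)$, then so is $g$.
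\end{enumerate}
\end{defi}

\begin{defi}
Let $\kappa\geq\lambda$ be a cardinal. An object $K$ is \textit{$(\cs,\cm,\kappa)$-injective} if, whenever $A$ is $\mu$-presentable for some regular $\mu\leq\kappa$, every $\cm$-morphism $A\to K$ extends along every $A\to B$ from $\Po(\cs)$ to an $\cm$-morphism $B\to K$.
\end{defi}

For regular $\kappa$, the condition on $A$ just says that $A$ is $\kappa$-presentable.

Fix a $\lambda$-special pair $(\cm,\cs)$. By (S2), every isomorphism is in $\Po(\cs)$, being a pushout of $\id_O$. Since $\cell(\cs)\subseteq\cell(\cm)=\cm$, Lemma \ref{sub} and (S3) give the following in any $\cs$-complex $D$:
\begin{enumerate}
\item[($\ast$)] canonical morphisms are in $\cm$, and $D[I]\to D[I\cup H]$ is in $\Po(\cs)$ whenever $H$ is small.
\end{enumerate}

\begin{lemma}\label{step}
Let $D\colon P\to\ck$ be an $\cs$-complex whose colimit $K$ is $(\cs,\cm,\kappa)$-injective. Let $I$ be a segment with $|I|<\kappa$, let $G$ be a small segment, and let $f\colon D[I]\to C$ be in $\Po(\cs)$. Then there are a small segment $H\supseteq G$ and a morphism $g\colon C\to D[I\cup H]$ in $\Po(\cs)$ such that $gf$ is canonical.
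\end{lemma}
\begin{proof}
The object $D[I]$ is $\mu$-presentable for $\mu=\max(\lambda,|I|^+)\leq\kappa$. So injectivity yields $h\colon C\to K$ in $\cm$ such that $hf$ is canonical. Write $f$ as a pushout
$$
\xymatrix@=2.5pc{
D[I] \ar[r]^-{f} & C\\
A \ar[u]\ar[r]_{s} & B \ar[u]_{v}
}
$$
with $s\in\cs$. By \ref{factor}, $hv$ factorizes through $D[H]$ for a small segment $H$, which we enlarge to contain $G$. Now both $hf$ and $hv$ factorize through the canonical monomorphism $m\colon D[I\cup H]\to K$. Since $m$ is a monomorphism, the two factorizations agree on $A$. They induce $g\colon C\to D[I\cup H]$ with $mg=h$ and $gf$ canonical. We have $g\in\cm$ by (C) and $gf\in\Po(\cs)$ by ($\ast$). Hence $g\in\Po(\cs)$ by (S4).
\end{proof}

\begin{theo}\label{unique}
Let $(\cm,\cs)$ be a $\lambda$-special pair in a locally $\lambda$-presentable category $\ck$ and let $\kappa\geq\lambda$ be a cardinal. If $K$ and $L$ are $\kappa^+$-presentable, $\cs$-cellular and $(\cs,\cm,\kappa)$-injective, then $K\cong L$. In particular, this holds for $\cs$-cellular $(\cs,\cm,\kappa)$-injectives of size $\kappa$.
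\end{theo}
\begin{proof}
By \ref{complex}, $K=D[P]$ and $L=E[Q]$ for $\cs$-complexes $D$ and $E$. By \ref{factor}, $\id_K$ factorizes through some $D[I]\to K$ with $|I|\leq\kappa$. This monomorphism is then a split epimorphism, hence an isomorphism. So we may assume that $|P|\leq\kappa$, and likewise that $|Q|\leq\kappa$. Write $P=\bigcup_{\alpha<\kappa}G_\alpha$ and $Q=\bigcup_{\alpha<\kappa}H_\alpha$ as unions of small segments.

We construct segments $I_\alpha\subseteq P$ and $J_\alpha\subseteq Q$, $\alpha\leq\kappa$, and a chain
$$
D[I_0]\xrightarrow{f_0}E[J_0]\xrightarrow{g_0}D[I_1]\xrightarrow{f_1}E[J_1]\xrightarrow{g_1}\cdots
\longrightarrow D[I_\kappa]\xrightarrow{f_\kappa}E[J_\kappa]
$$
such that
\begin{enumerate}
\item[(a)] $I_0=J_0=\emptyset$, the segments $I_{\alpha+1}$ and $J_{\alpha+1}$ arise from $I_\alpha$ and $J_\alpha$ by adding small segments containing $G_\alpha$ and $H_\alpha$ respectively, and unions are taken at limit stages;
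\item[(b)] all $f_\alpha$ and $g_\alpha$ are in $\Po(\cs)$;
\item[(c)] the morphisms of the chain between two $D$-terms, and those between two $E$-terms, are canonical.
\end{enumerate}
Condition (a) keeps $|I_\alpha|,|J_\alpha|<\kappa$ for $\alpha<\kappa$. This follows from regularity if $\kappa=\lambda$, and from $|\alpha|\cdot\lambda<\kappa$ if $\kappa>\lambda$.

Let $f_0=\id_O$. Given $f_\alpha$ with $\alpha<\kappa$, apply \ref{step} to $D$, $G_\alpha$ and $f_\alpha$ to get $I_{\alpha+1}$ and $g_\alpha$. Then apply it to $E$, $H_\alpha$ and $g_\alpha$ to get $J_{\alpha+1}$ and $f_{\alpha+1}$. Both $g_\alpha f_\alpha$ and $f_{\alpha+1}g_\alpha$ are canonical, so (c) is preserved.

At a limit stage $\delta\leq\kappa$, the $D$-terms are cofinal in the chain built so far, and so are the $E$-terms. By (c) and (U2), both $D[I_\delta]$ and $E[J_\delta]$ are colimits of this chain, with cocones extending the canonical morphisms. Let $f_\delta$ be the isomorphism between these two colimits. Then (b) and (c) still hold.

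Since $I_\kappa=P$ and $J_\kappa=Q$, the last stage gives an isomorphism $f_\kappa\colon K\to L$.
\end{proof}

\section{Applications}
Complexes also give existence without the regularity of $\kappa$ assumed in \cite{R} 4.5. The construction is a variant of the fat small object argument of \cite{MRV} in which each cell is attached $\kappa$ times, and the verification of injectivity ends as in \cite{R}.

\begin{propo}\label{exist}
Let $(\cm,\cs)$ be a $\lambda$-special pair and let $\kappa\geq\lambda$ satisfy $\kappa^{<\lambda}=\kappa$. If $\ck_\lambda$ has at most $\kappa$ morphisms, then there is a $\kappa^+$-presentable $\cs$-cellular $(\cs,\cm,\kappa)$-injective object.
\end{propo}
\begin{proof}
We build an $\cs$-complex $D$ on an increasing chain of segments $P_i$, $i\leq\lambda$, with $P_0=\emptyset$ and unions at limit stages. Consider all triples $(H,s,u)$ where $H\subseteq P_i$ is a small segment, $s\colon A\to B$ is in $\cs$ and $u\colon A\to D[H]$. To get $P_{i+1}$, add for each triple $\kappa$ new points $x$, with $\ddn x=H$ and with $Dx$ the pushout of $s$ along $u$. By induction, $|P_i|\leq\kappa$. So $K=D[P_\lambda]$ is $\kappa^+$-presentable, and it is $\cs$-cellular by \ref{sub}.

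Let $f\colon C\to C'$ be the pushout of $s\colon A\to B$ from $\cs$ along $a\colon A\to C$, where $C$ is $\mu$-presentable for a regular $\mu$ with $\lambda\leq\mu\leq\kappa$. Let $g\colon C\to K$ be in $\cm$. By \ref{factor}, $g$ factorizes through some $g'\colon C\to D[I]$ with $|I|<\mu$, and $g'a$ factorizes through some $u\colon A\to D[H]$ with $H\subseteq I$ small. We have $g'\in\cm$ by (C).

The segment $H$ lies in some $P_i$ with $i<\lambda$, and one of the $\kappa$ points $x$ added for $(H,s,u)$ is outside $I$. By (U1), $D[I\cup\{x\}]$ is the pushout of $s$ along $g'a$, hence of $f$ along $g'$. The resulting morphism $C'\to D[I\cup\{x\}]$ is a pushout of $g'$, so it is in $\cm$. Composing it with the canonical morphism to $K$, we get an $\cm$-morphism extending $g$.
\end{proof}

In the terminology of \cite{AB}, a \textit{posex} is a pushout, along an embedding, of an embedding between countable Boolean algebras. An algebra is \textit{tightly $\sigma$-filtered} if it is reached from the initial one by a smooth chain of posexes. For Banach spaces, one uses isometric embeddings and separable spaces.

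\begin{coro}
Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_0}=\kappa$. Up to isomorphism, there is exactly one tightly $\sigma$-filtered Boolean algebra $K$ of cardinality $\kappa$ such that every embedding $A\to K$ with $|A|<\kappa$ extends to an embedding along every posex $A\to B$. The same holds for Banach spaces, with isometries and density character.
\end{coro}
\begin{proof}
We work in the category $\Bool$ of Boolean algebras or in the category $\Ban$ of Banach spaces and linear contractions. Let $\cm$ consist of the (isometric) embeddings and $\cs$ of those between countable (separable) objects. This pair is $\aleph_1$-special and $\Po(\cs)$ is the class of posexes (\cite{R} 5.4, 5.7 and 5.10). For uncountable regular $\mu$, an object is $\mu$-presentable if and only if its cardinality (density character) is $<\mu$. Moreover, $\ck_{\aleph_1}$ has $2^{\aleph_0}\leq\kappa$ morphisms. So \ref{unique} and \ref{exist} apply.

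It remains to see that the object from \ref{exist} has size exactly $\kappa$. Take $H=\emptyset$ and let $s$ go from $O$ to the four-element algebra (to the one-dimensional space). The $\kappa$ points added for this triple form a segment. Its colimit is the free Boolean algebra on $\kappa$ generators (the space $\ell_1(\kappa)$), and it embeds into $K$ by ($\ast$).
\end{proof}

\begin{rem}
For $\kappa=2^{\aleph_0}$, we obtain the two main theorems of \cite{AB} in ZFC. Regularity of the continuum is assumed in \cite{AB} and in the recent paper \cite{ARo}. We have not found the singular case in the literature.
\end{rem}

\end{document}
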